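\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nd}{\mathcal{D}}
\newcommand{\ns}{\mathcal{S}}
\newcommand{\nz}{\mathcal{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\pf}{{\normalfont\textsc{SPrefix}}}

\title{Fair Price Discrimination by Water-Filling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An intermediary observes a buyer's value and sends a signal to a monopolist, who responds with a revenue-maximizing price. The choice of signaling scheme determines how consumer surplus is shared among buyers of different values. Banerjee, Munagala, Shen, and Wang (SODA 2024) proved that one scheme comes within a factor of $8$ of the optimum for every non-negative, non-decreasing, symmetric, concave welfare function. Their scheme always sells the good, gives more surplus to higher values, and is computable in polynomial time.

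We give a short, self-contained proof of this theorem with $4$ in place of $8$. One pass of water-filling produces a monotone vector that is at least as good as the surplus vector of any scheme, for all these welfare functions at once. An explicit scheme then gives each buyer exactly a quarter of his entry. Changing two constants in that scheme lowers the factor to $3.15$.
\end{abstract}

\section{Introduction}

Picture an online marketplace in which a seller can produce a good at no cost and each buyer wants one unit. The seller knows only the distribution $\nd$ of values in the population. The marketplace knows the value of each buyer, but it does not set prices. What it can do is attach a label, or \emph{signal}, to each buyer, after which the seller picks her best price for each label. This is the model of third-degree price discrimination studied by \citet*{BBM15}.

Two policies are always available. If all buyers get the same label, they all face the monopoly price, and those who value the good less go unserved. If the label is the buyer's value, everyone is served, but no buyer keeps any surplus.

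\subsection{Signaling and the Division of Surplus}

\citet{BBM15} showed that suitable labels serve everyone while holding the seller to her monopoly revenue, which maximizes total consumer surplus. The total may, however, be shared very unevenly. \citet*{BMSW24} therefore asked for two fairness properties. The first is \emph{monotonicity}: expected surplus should not decrease with the buyer's value.

\paragraph{Approximate Majorization.} The second is that, for every $m$, the worst-off $m$ fraction of the buyers should together get at least $1/\alpha$ of what the worst-off $m$ fraction gets under any other scheme. A scheme with this property is called \emph{$\alpha$-majorized}. It is an $\alpha$-approximation to utilitarian, Nash and max-min welfare, and to every other non-negative, non-decreasing, symmetric, concave objective.

The main theorem of \citet[Theorems 1.1 and 3.3]{BMSW24} gives an efficient, monotone, $8$-majorized scheme in polynomial time. They also show that no factor below $1.5$ is possible in general. Their construction starts from a greedy matching of low values to high values, whose surplus need not be monotone. To repair this, they iron the surplus function, cut the excess and deficit into pairs of rectangles, rebuild the signals pair by pair, and trim the result.

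\subsection{Our Results}

This paper answers the following question.
\begin{quote}
Can a fair scheme be written down directly, with nothing to repair afterwards?
\end{quote}
It can, and the factor improves as a result.

\begin{theorem}[formally stated as Theorem~\ref{thm:main}]\label{thm:intro}
Every prior $\nd$ with finite support admits an efficient, monotone, $4$-majorized signaling scheme, computable in polynomial time. In particular, for every non-negative, non-decreasing, symmetric, concave welfare function, this scheme attains at least a quarter of the welfare of any other scheme.
\end{theorem}

The proof treats buyers of value $v_i$, who have mass $f_i$, as a budget of $f_iv_i$ units of surplus. This budget can be handed to higher-value buyers by offering them the price $v_i$. We spend the budgets from the highest price to the lowest, always on the buyers who have least, and never use price $v_i$ to lift a buyer of value $v_j$ above $v_j-v_i$. The resulting vector $h$ is monotone by its definition. It dominates every scheme because it meets an upper bound that follows from the seller's incentives. Finally, $h/4$ is the surplus vector of a scheme given by a one-line formula.

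This removes the matching, ironing, pairing, rebuilding and trimming steps, and no result of \citet{BMSW24} is assumed. Section~\ref{sec:sharper} tunes the formula to obtain the factor $3.15$.

\subsection{Related Work}

The model is an instance of Bayesian persuasion \citep{KG11}. The closest work is \citet{BMSW24}, and we are not aware of any other proof of their theorem. Besides the problem and the running example, we take two ideas from them. Our Lemma~\ref{lem:upper} is a variant of their Lemma~3.8, which in turn extends the bound of \citet{BBM15} on total surplus. They restrict attention to the lowest values, whereas we cap each buyer's surplus. Also theirs is the idea of reserving half of each value's mass to hold the price down, so that the reserved mass funds surplus equal to its total value.

Majorization, including its description by capped sums, is classical \citep{HLP52}. The approximate version is due to \citet{GMP05} and \citet{GM06}. Network flows and polymatroids are known to have exactly majorized points \citep{Veinott71,Megiddo74,DR89,Tamir95}. Our water-filling computes such a point, the lexicographically optimal one of \citet{Fujishige80}, for a system with nested constraints. This case is easy enough that we need none of the general theory. Flow and polymatroid structure has been used for fair persuasion in selection problems by \citet{BMSW25} and \citet{BMSZ26}. \citet{BDK26} prove majorization guarantees for water-filling in online allocation.

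\citet{AGB24} also study distributional goals in market segmentation. They characterize the optimal segmentations for objectives that favor low values, rather than seeking one segmentation that is good for all objectives.

\section{Preliminaries}

\subsection{Basic Setting}

\paragraph{Values and Signals.} The prior $\nd$ puts mass $f_j>0$ on the value $v_j$, where $0<v_1<\dots<v_n$. A \emph{signaling scheme} $\nz$ is a randomized map from values to a finite set of signals. Equivalently, it writes $\nd$ as a mixture of posteriors.

\paragraph{Prices and Surplus.} On seeing a signal $\ns$, the seller posts the price $q$ that maximizes $q\cdot\Pr[v\ge q\mid\ns]$. As in \citet{BMSW24}, ties go to the lowest price. A buyer of value $v$ buys when $v\ge q$, and so gains $(v-q)^+=\max\{v-q,0\}$. The \emph{surplus vector} $s(\nz)\in\R_{\ge0}^n$ has entries
\[
s_j(\nz)=\E\big[(v-q)^+\mid v=v_j\big].
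\]

\subsection{Efficiency and Fairness of Signaling Schemes}

A scheme is \emph{efficient} if the good is always sold. It is \emph{monotone} if $s_1(\nz)\le\dots\le s_n(\nz)$.

\paragraph{Majorization.} For $s\in\R_{\ge0}^n$, let $s^{\uparrow}$ be the non-decreasing step function on $(0,1]$ that has, for each $j$, a step of height $s_j$ and width $f_j$.

\begin{definition}[Sorted Prefix Sum; Capped Sum]
For $m\in(0,1]$ and $t\ge0$, let
\[
\pf(s,m)=\int_0^m s^{\uparrow}(x)\,dx,
\qquad
C_t(s)=\sum_j f_j\min\{s_j,t\}=\int_0^1\min\{s^{\uparrow}(x),t\}\,dx.
\]
\end{definition}

\begin{definition}[$\alpha$-Majorization]
For $\alpha\ge1$, a scheme $\nz$ is \emph{$\alpha$-majorized} if
$\alpha\cdot\pf(s(\nz),m)\ge\pf(s(\nz'),m)$ for all schemes $\nz'$ and all $m\in(0,1]$.
\end{definition}

\paragraph{Welfare Functions.} Let $\nd$ be the empirical distribution of $N$ buyers. A \emph{welfare function} is a symmetric, non-decreasing, concave map $\W:\R_{\ge0}^N\to\R_{\ge0}$, evaluated at the buyers' expected surpluses. The following fact is standard \citep{HLP52,GM06}.

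\begin{proposition}[Proved in Appendix~\ref{app:omitted}]\label{prop:welfare}
For every welfare function, an $\alpha$-majorized scheme attains at least $1/\alpha$ times the welfare of any scheme.
\end{proposition}

\section{Finding a $4$-Majorized Signaling Scheme}\label{sec:main}

The argument has three steps. The first is a family of upper bounds. For $k\in[n]$ and $t\ge0$, define
\[
B(k,t)=\sum_{i<k}f_iv_i+\sum_j f_j\min\{(v_j-v_k)^+,\,t\}.
\]

\begin{lemma}\label{lem:upper}
Every scheme $\nz'$ satisfies $C_t(s(\nz'))\le B(k,t)$ for all $k$ and $t$.
\end{lemma}

In Section~\ref{sec:fill} we construct a single vector $h\in\R_{\ge0}^n$ that reaches one of these bounds at every cap $t$.

\begin{lemma}\label{lem:fill}
We have $h_1\le\dots\le h_n$. Moreover, for every $t\ge0$ there is a $k$ with $C_t(h)\ge B(k,t)$.
\end{lemma}

The vector $h$ need not come from a scheme, but a fixed fraction of it does.

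\begin{lemma}\label{lem:scheme}
There is an efficient scheme $\nz^*$ with $n$ signals such that $s(\nz^*)=h/4$.
\end{lemma}

Together the lemmas give the main theorem.

\begin{theorem}\label{thm:main}
The scheme $\nz^*$ is efficient, monotone and $4$-majorized, and it can be computed in polynomial time.
\end{theorem}

\subsection{Construction of $h$}\label{sec:fill}

Think of value $v_j$ as an empty column of width $f_j$, so that $h^{(n+1)}_j=0$. We run rounds $i=n,n-1,\dots,1$, in this order. Round $i$ pours water up to a level $\ell_i$, except that it does not fill column $j$ beyond $v_j-v_i$:
\begin{equation}\label{eq:round}
h^{(i)}_j=\max\Big\{h^{(i+1)}_j,\ \min\{\ell_i,\ v_j-v_i\}\Big\}.
\end{equation}
Here $\ell_i\in[0,\infty]$ is the largest level at which the volume poured stays within budget:
\begin{equation}\label{eq:budget}
\sum_j f_j\big(h^{(i)}_j-h^{(i+1)}_j\big)\le f_iv_i .
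\end{equation}
The output is $h=h^{(1)}$.

The volume is a continuous, non-decreasing function of the level. It is zero at level $0$ and constant from level $v_n$ on. Hence $\ell_i$ exists, and \emph{if $\ell_i$ is finite, then \eqref{eq:budget} is an equality}. Round $n$ can pour nothing, so $\ell_n=\infty$.

We call the interval $\big(h^{(i+1)}_j,h^{(i)}_j\big]$ \emph{layer $i$} of column $j$. The layers partition $(0,h_j]$. By \eqref{eq:round},
\begin{equation}\label{eq:layer}
\text{every height $y$ in layer $i$ of column $j$ satisfies}\quad y\le\ell_i\quad\text{and}\quad y\le v_j-v_i.
\end{equation}
In particular, this layer is empty unless $i<j$.

\begin{example}[Running example]
Let $\nd$ be uniform on $\langle1,2,5,6\rangle$. Round $3$ has budget to spare and gives $h^{(3)}=\langle0,0,0,1\rangle$. Round $2$ spends its whole budget and gives $h^{(2)}=\langle0,0,\frac32,\frac32\rangle$. Round $1$ spends its whole budget on the second column, so $h=\langle0,1,\frac32,\frac32\rangle$.
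\end{example}

\subsection{Bounding Capped Sums (Proof of Lemma~\ref{lem:upper})}

Put $p=v_k$. Let $v\sim\nd$ be the buyer's value and let $q$ be the price he faces under $\nz'$. Consider his gain from facing $q$ instead of $p$,
\[
d=\big((v-q)^+-(v-p)^+\big)^+ .
\]
Condition on the signal $\ns$, which fixes $q$. If $q\ge p$, then $d=0$. If $q<p$, then
\[
d=v\cdot\one[q\le v<p]+p\cdot\one[v\ge p]-q\cdot\one[v\ge q].
\]
The conditional expectation of the last two terms is the revenue at $p$ minus the revenue at $q$. This is at most $0$, since the seller chose $q$. So in both cases $\E[d\mid\ns]\le\E\big[v\cdot\one[v<p]\mid\ns\big]$, and therefore $\E[d]\le\sum_{i<k}f_iv_i$.

Since $(v-q)^+\le(v-p)^++d$ and $d\ge0$, we have
\[
\min\{s_j(\nz'),t\}\le\min\{(v_j-p)^+,t\}+\E[d\mid v=v_j].
\]
Multiplying by $f_j$ and summing over $j$ gives the lemma. \qed

\subsection{Reaching the Bound by Water-Filling (Proof of Lemma~\ref{lem:fill})}

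If $h^{(i+1)}_j$ is non-decreasing in $j$, then so is the right side of \eqref{eq:round}. By induction, $h_1\le\dots\le h_n$.

Fix $t$, and let $k$ be the smallest index with $\ell_k\ge t$. It exists because $\ell_n=\infty$. By \eqref{eq:round}, we have $h^{(k)}_j\ge\min\{(v_j-v_k)^+,t\}$, so after round $k$,
\[
C_t\big(h^{(k)}\big)\ge\sum_j f_j\min\{(v_j-v_k)^+,t\}.
\]
Each remaining round $i<k$ has $\ell_i<t$. It therefore pours exactly $f_iv_i$, and by \eqref{eq:layer} all of this lies below height $t$. So it raises $C_t$ by $f_iv_i$. Adding these increases gives $C_t(h)\ge B(k,t)$. \qed

\subsection{From Layers to Signals (Proof of Lemma~\ref{lem:scheme})}\label{sec:scheme}

We use only the upper half of each column. Let $\delta_{ij}$ be the length of the part of layer $i$ of column $j$ that lies in $(h_j/2,\,h_j]$, so that $\sum_{i<j}\delta_{ij}=h_j/2$. The scheme $\nz^*$ has signals $1,\dots,n$. It sends value $v_j$ to signal $i<j$ with probability
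\begin{equation}\label{eq:pi}
\pi_{ij}=\frac{\delta_{ij}}{2(v_j-v_i)},
\end{equation}
and to signal $j$ with the remaining probability $\pi_{jj}$.

\paragraph{The probabilities are valid.} If $\delta_{ij}>0$, then $v_j-v_i>h_j/2>0$ by \eqref{eq:layer}, so $\pi_{ij}\le\delta_{ij}/h_j$. Hence $\sum_{i<j}\pi_{ij}\le\frac12$ and $\pi_{jj}\ge\frac12$.

\paragraph{Signal $i$ is priced at $v_i$.} This signal carries mass $\mu_j=f_j\pi_{ij}$ of each value $v_j\ge v_i$, and no lower values. By \eqref{eq:pi}, \eqref{eq:budget} and $\pi_{ii}\ge\frac12$,
\begin{equation}\label{eq:obey}
\sum_{j>i}\mu_j(v_j-v_i)=\frac12\sum_{j>i}f_j\delta_{ij}\le\frac12f_iv_i\le\mu_iv_i .
\end{equation}
Suppose a price $p>v_i$ sells to mass $M$. Then $(p-v_i)M$ is at most the left side of \eqref{eq:obey}, so
\[
pM\le v_i(M+\mu_i)\le v_i\sum_{j\ge i}\mu_j .
\]
The right side is the revenue at price $v_i$, and prices below $v_i$ earn strictly less than that. So the seller posts $v_i$, and every buyer buys.

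\paragraph{The surplus is $h/4$.} At these prices, $s_j(\nz^*)=\sum_{i<j}\pi_{ij}(v_j-v_i)=\frac12\sum_{i<j}\delta_{ij}=h_j/4$. \qed

\begin{example}
In the running example, the non-zero probabilities in \eqref{eq:pi} are $\pi_{12}=\frac14$, $\pi_{23}=\pi_{34}=\frac18$ and $\pi_{24}=\frac1{16}$. They give $s(\nz^*)=\langle0,\frac14,\frac38,\frac38\rangle$.
\end{example}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Lemmas~\ref{lem:fill} and~\ref{lem:scheme} show that $\nz^*$ is monotone and efficient. Let $s$ be the surplus vector of any scheme, let $m\in(0,1]$, and put $t=s^{\uparrow}(m)$. Then
\[
\pf(s,m)+(1-m)t\;=\;C_t(s)\;\le\;C_t(h)\;\le\;\pf(h,m)+(1-m)t .
\]
The equality holds by the choice of $t$. The first inequality combines Lemmas~\ref{lem:upper} and~\ref{lem:fill}. The second bounds $\min\{h^{\uparrow},t\}$ by $h^{\uparrow}$ on $(0,m]$ and by $t$ on $(m,1]$. Hence
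\[
\pf(s,m)\le\pf(h,m)=4\cdot\pf(s(\nz^*),m).
\]

It remains to bound the running time. The volume in \eqref{eq:budget} is piecewise linear in the level, with breakpoints among the $2n$ numbers $h^{(i+1)}_j$ and $v_j-v_i$. To find $\ell_i$, evaluate the volume at these points and solve at most one linear equation. The whole scheme thus takes $O(n^3)$ arithmetic operations.\footnote{For rational input, the numbers also have polynomial bit length. Scale all $f_j$ and $v_j$ to integers. The equation for a finite $\ell_i$ sets $a_i\ell_i$ equal to an integer combination of $1$ and earlier heights, for some positive integer $a_i\le\sum_jf_j$. So all heights lie in $[0,v_n]$ and have the common denominator $\prod_ia_i$.} \qed

\medskip
Theorem~\ref{thm:intro} now follows from Proposition~\ref{prop:welfare}.

\section{Refinements}\label{sec:sharper}

Neither of the following observations is needed for the main theorem.

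\paragraph{A Smaller Factor.} Only Lemma~\ref{lem:scheme} loses anything, and its two constants can be tuned.

\begin{theorem}
Theorem~\ref{thm:main} holds for a modified scheme with $3.15$ in place of $4$.
\end{theorem}

\begin{proof}
Let $a=10/21$. Redefine $\delta_{ij}$ as the length of the part of layer $i$ of column $j$ that lies in $(h_j/3,\,h_j]$, and set $\pi_{ij}=a\,\delta_{ij}/(v_j-v_i)$ for $i<j$. If $h_j=0$, then $\pi_{jj}=1$. Otherwise, \eqref{eq:layer} and $\ln3<1.1$ give
\[
\sum_{i<j}\pi_{ij}\le a\int_{h_j/3}^{h_j}\frac{dy}{y}=a\ln3<1-a .
\]
Thus $\pi_{jj}\ge a$, and \eqref{eq:obey} holds with $a$ in place of $\frac12$. Signal $i$ is again priced at $v_i$, and the surplus vector is $\frac23a\,h=h/3.15$. Section~\ref{sec:proof} applies with this constant.
\end{proof}

\paragraph{Two-Point Signals.} The posteriors of \citet{BMSW24} have at most two values each, and ours can be given this form too. Within signal $i$, pair the mass $\mu_j$ of each value $v_j>v_i$ with mass $\mu_j(v_j-v_i)/v_i$ of value $v_i$. By \eqref{eq:obey} there is enough of the latter, and any leftover forms a signal by itself. In each pair, the prices $v_i$ and $v_j$ earn the same revenue. The seller therefore still posts $v_i$, and the surplus vector is unchanged.

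\begin{thebibliography}{99}

\bibitem[Augias et~al.(2024)Augias, Ghersengorin, and Barreto]{AGB24}
V.~Augias, A.~Ghersengorin, and D.~M.~A. Barreto.
Redistribution through market segmentation. arXiv:2406.14174, 2024.

\bibitem[Bai et~al.(2026)Bai, Munagala, Shen, and Zhu]{BMSZ26}
Y.~Bai, K.~Munagala, Y.~Shen, and D.~Zhu.
Fair multi-agent persuasion with submodular constraints. In \emph{FORC}, 2026. arXiv:2511.08538.

\bibitem[Banerjee et~al.(2024)Banerjee, Munagala, Shen, and Wang]{BMSW24}
S.~Banerjee, K.~Munagala, Y.~Shen, and K.~Wang.
Fair price discrimination. In \emph{SODA}, 2024. Statement numbers refer to arXiv:2305.07006.

\bibitem[Banerjee et~al.(2025)Banerjee, Munagala, Shen, and Wang]{BMSW25}
S.~Banerjee, K.~Munagala, Y.~Shen, and K.~Wang.
Majorized Bayesian persuasion and fair selection. In \emph{SODA}, 2025. arXiv:2410.11798.

\bibitem[Banerjee et~al.(2026)Banerjee, Deo-Campo Vuong, and Kleinberg]{BDK26}
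S.~Banerjee, R.~N. Deo-Campo Vuong, and R.~Kleinberg.
Water-filling is universally minimax optimal. arXiv:2603.26893, 2026.

\bibitem[Bergemann et~al.(2015)Bergemann, Brooks, and Morris]{BBM15}
D.~Bergemann, B.~Brooks, and S.~Morris.
The limits of price discrimination. \emph{American Economic Review}, 105(3):921--957, 2015.

\bibitem[Dutta and Ray(1989)]{DR89}
B.~Dutta and D.~Ray.
A concept of egalitarianism under participation constraints. \emph{Econometrica}, 57(3), 1989.

\bibitem[Fujishige(1980)]{Fujishige80}
S.~Fujishige.
Lexicographically optimal base of a polymatroid with respect to a weight vector. \emph{Mathematics of Operations Research}, 5(2), 1980.

\bibitem[Goel and Meyerson(2006)]{GM06}
A.~Goel and A.~Meyerson.
Simultaneous optimization via approximate majorization for concave profits or convex costs. \emph{Algorithmica}, 44(4), 2006.

\bibitem[Goel et~al.(2005)Goel, Meyerson, and Plotkin]{GMP05}
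A.~Goel, A.~Meyerson, and S.~Plotkin.
Approximate majorization and fair online load balancing. \emph{ACM Transactions on Algorithms}, 1(2), 2005.

\bibitem[Hardy et~al.(1952)Hardy, Littlewood, and P\'olya]{HLP52}
G.~H. Hardy, J.~E. Littlewood, and G.~P\'olya.
\emph{Inequalities}. Cambridge University Press, second edition, 1952.

\bibitem[Kamenica and Gentzkow(2011)]{KG11}
E.~Kamenica and M.~Gentzkow.
Bayesian persuasion. \emph{American Economic Review}, 101(6), 2011.

\bibitem[Megiddo(1974)]{Megiddo74}
N.~Megiddo.
Optimal flows in networks with multiple sources and sinks. \emph{Mathematical Programming}, 7, 1974.

\bibitem[Rado(1952)]{Rado52}
R.~Rado.
An inequality. \emph{Journal of the London Mathematical Society}, 27, 1952.

\bibitem[Tamir(1995)]{Tamir95}
A.~Tamir.
Least majorized elements and generalized polymatroids. \emph{Mathematics of Operations Research}, 20(3), 1995.

\bibitem[Veinott(1971)]{Veinott71}
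A.~F. Veinott, Jr.
Least $d$-majorized network flows with inventory and statistical applications. \emph{Management Science}, 17(9), 1971.

\end{thebibliography}

\appendix
\section{Omitted Proofs}\label{app:omitted}

\begin{proof}[Proof of Proposition~\ref{prop:welfare}]
We use the classical separation argument \citep{Rado52}. Let $u\in\R_{\ge0}^N$ list the buyers' surpluses under the $\alpha$-majorized scheme. Let $w$ list them, in non-decreasing order, under another scheme. Taking $m=k/N$ shows that any $k$ entries of $\alpha u$ sum to at least $w_1+\dots+w_k$.

Let $K$ be the closed convex set of vectors that dominate, coordinate by coordinate, some convex combination of permutations of $w$. We claim that $\alpha u\in K$. If not, some $g\in\R^N$ satisfies $g\cdot\alpha u<g\cdot z$ for all $z\in K$. Since $K$ is closed upward, $g\ge0$. Since $K$ is symmetric, we may permute $g$ and $u$ together so that $g_1\ge\dots\ge g_N$. With $g_{N+1}=0$, summation by parts gives
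\[
g\cdot(\alpha u-w)=\sum_{k=1}^N(g_k-g_{k+1})\sum_{r\le k}(\alpha u_r-w_r)\ge0 .
\]
This is a contradiction, because $w\in K$.

As $\W$ is non-decreasing, concave and symmetric, the claim gives $\W(\alpha u)\ge\W(w)$. Concavity and $\W(0)\ge0$ then give $\W(u)\ge\W(\alpha u)/\alpha\ge\W(w)/\alpha$.
\end{proof}

\end{document}
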